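\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title[Reshetikhin-Turaev invariants of surgeries along twist knots]
{On the asymptotic expansion of the Reshetikhin-Turaev invariants of integral surgeries along twist knots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

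\begin{abstract}
Chen and Zhu obtained an asymptotic expansion, at the root of unity $e^{4\pi i/r}$ with $r$ odd, for the Reshetikhin-Turaev invariants of the $q$-surgery along the twist knot $\mathcal{K}_p$. We give a short proof of their formula for all $p\geq 6$ and $q\geq 12$, a range which contains theirs. The one-variable residue theorem turns the invariant into a single integral over a flat box through the critical point. A tangent line inequality for the Lobachevsky function then shows that this point dominates the box. The proof uses neither Poisson summation nor hyperbolic geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The volume conjecture of Chen and Yang predicts that the complex volume of a closed hyperbolic 3-manifold can be read off from the growth of its Reshetikhin-Turaev invariants.

\begin{conjecture}[\cite{CY18}]\label{conj}
For a closed oriented hyperbolic 3-manifold $M$, the invariants $RT_r(M)$ at $t=e^{4\pi i/r}$, $r$ odd, satisfy
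\[
\lim_{r\to\infty}\frac{4\pi}{r}\log RT_r(M)=Vol(M)+i\,CS(M)\mod \pi^2i\,\mathbb{Z}.
\]
\end{conjecture}

Ohtsuki \cite{Oht18} proved it for the hyperbolic integral surgeries along the figure-eight knot, and Wong and Yang \cite{WY20} for the rational ones. Let $M_{p,q}$ be the result of $q$-surgery along the twist knot $\mathcal{K}_p$, where $\mathcal{K}_{-1}=4_1$ and $\mathcal{K}_2=5_2$. Chen and Zhu \cite{CZ24} gave an expansion of $RT_r(M_{p,q})$ to all orders when $(p,q)$ lies in the set $\mathcal{S}$ described by the table
\[
\begin{array}{c|ccccccc}
p&6&7&8&9,10&11,12,13&14,\dots,32&\geq 33\\ \hline
q\geq&27&19&17&15&14&13&12
\end{array}
\]
Long fillings of twist knots are also treated in \cite{GMWY24}. More recently, Chen and Zhu \cite{CZ26a} obtained an expansion, with a different potential function, for a family of rational surgeries along the Whitehead link which contains all the manifolds considered here. The purpose of this article is to give a simpler proof of the main theorem of \cite{CZ24}.

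We now state that theorem. With $z_j=e^{2\pi i\theta_j}$, the potential function is
\begin{align*}
\hat V(\theta_1,\theta_2,\theta_3)&=\pi i\Big(\frac{3q}{2}+\Big(\frac q2-1\Big)\theta_1^2-\theta_1+(2p+1)\theta_3^2-(2p+3)\theta_3-2\theta_2\Big)\\
&+\frac{1}{2\pi i}\Big(\frac{\pi^2}{6}+\Li(z_2z_3)+\Li\Big(\frac{z_2}{z_3}\Big)-\Li(z_2z_1)-\Li(z_2)-\Li\Big(\frac{z_2}{z_1}\Big)\Big).
\end{align*}
By Proposition \ref{prop-critical} below, it has exactly one critical point whose real part lies in
\begin{align*}
D_0=\{\theta\in\mathbb{R}^3:\ &|\theta_1|<1-\theta_2,\quad 0.5\leq\theta_2\leq0.909,\quad 0.2\leq\theta_3\leq0.8,\\
&0.02\leq\theta_2-\theta_3\leq0.7,\quad 1.02\leq\theta_2+\theta_3\leq1.7\}.
\end{align*}
Evaluating everything at this point, put $\zeta(p,q)=\hat V$, $H=\det\big(\frac{1}{2\pi i}\Hess\hat V\big)$ and
\begin{equation}\label{eq-omega}
\omega(p,q)=\frac{z_2\,(z_3-z_3^{-1})\big(\sqrt{z_1}-1/\sqrt{z_1}\big)}{\sqrt{1-z_2z_3}\,\sqrt{1-z_2/z_3}\,\sqrt H}.
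\end{equation}
The function $H$ displayed in the introduction of \cite{CZ24} is this determinant, multiplied out. All square roots in \eqref{eq-omega} are principal, except that
\begin{equation}\label{eq-sqrtH}
\sqrt H=e^{-\pi i/4}(2\pi)^{-3/2}\sqrt{\det(-\Hess\hat V)},
\end{equation}
where the last root is the product of the principal square roots of the eigenvalues.

\begin{theorem}\label{thm-main}
Let $p\geq6$ and $q\geq12$ be integers; this includes every $(p,q)\in\mathcal{S}$. Then $\omega(p,q)\neq0$, and for every $d\geq1$, as $r=2N+1\to\infty$,
\begin{align*}
RT_r(M_{p,q})&=(-1)^{p+1}\,i\,e^{\left(\frac3r+\frac{r+1}{4}\right)\pi i}\,\omega(p,q)\,e^{(N+\frac12)\zeta(p,q)}\\
&\quad\cdot\Big(1+\sum_{n=1}^d\kappa_n(p,q)\Big(\frac{4\pi i}{r}\Big)^n+O\Big(\frac{1}{r^{d+1}}\Big)\Big),
\end{align*}
with constants $\kappa_n(p,q)$ determined by $M_{p,q}$.
\end{theorem}

The signature which appears in the statement in \cite{CZ24} equals $1$, since $q>0$. See Remark \ref{rem-normalization} for a factor $2$ in the normalization of $RT_r$.

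The proofs in \cite{CZ24,CZ26a} apply Poisson summation to a triple sum and must then discard infinitely many Fourier coefficients. In \cite{CZ24} this step and the treatment of the leading coefficient involve a system of 26 inequalities, a dissection of the domain into cubes and prisms, saddle point arguments in dimensions one, two and three, and computed hyperbolic volumes. We replace these by three observations.
\begin{enumerate}
\item The sum over the cyclotomic index can be moved first, for all values of the other two indices at once, to a horizontal segment at the height of the critical point. On the vertical sides of the contour the dilogarithms cancel.
\item On this segment the other two sums decouple, and each is an alternating sum of an odd function. The residue theorem therefore gives one integral for each, and no Fourier modes have to be compared.
\item On the resulting box, the real part of the potential is an affine function plus five functions of one variable. Each of the five lies below its tangent line, even where it is not concave.
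\end{enumerate}
The numerical inequalities we need involve only elementary functions, Catalan's constant and the maximum of the Lobachevsky function.

Several ingredients come from earlier work. Andersen and Hansen \cite{AH06}, following Kashaev, used residues and the quantum dilogarithm to write such sums as integrals. Residue kernels and a form of Lemma \ref{lem-S}(2) also occur in \cite{CZ26b}. Flat contours on which the potential is concave are used in \cite{WY20,BGP19}. The quadratic equation \eqref{eq-quadratic} and the definiteness of the Hessian are in \cite{CZ24}, and observation (2) takes the place of the symmetries of the Fourier coefficients found there. Interpolation by the double sine function appears in \cite{CZ26a} and in Fang's work \cite{Fa26} on twist knot exteriors. Section 2 of \cite{Fa26} also contains our coordinates $s,y$, the identity behind Lemma \ref{lem-monotone}, and a sharper bound for the terms discarded in Proposition \ref{prop-sum}. All of these are proved here in the form needed. The quoted inputs are the definition of $RT_r$, the Habiro-Masbaum formula and the local saddle point expansion.

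Section \ref{sec-prelim} collects the preliminaries. In Section \ref{sec-potential} we factor the summand and compute the potential function. Section \ref{sec-residue} converts the sum into an integral, and Section \ref{sec-asymptotic} proves Theorem \ref{thm-main}. The critical point is constructed in Section \ref{sec-appendices}.

\section{Preliminaries}\label{sec-prelim}

Throughout, $p\geq6$ and $q\geq12$ are fixed, $r=2N+1$, $h=r/2$ and $t^a=e^{2\pi ia/h}$. We put $\{n\}=2i\sin(\pi n/h)$ and $\{n\}!=\{1\}\cdots\{n\}$. The notation $f\lesssim e^{hg}$ means $|f|\leq e^{h(g+o(1))}$ as $h\to\infty$, uniformly in the other variables. In particular it absorbs powers of $h$.

\subsection{Definition of the Reshetikhin-Turaev invariants}
We use the Kauffman bracket with variable $e^{\pi i/r}$ \cite{BHMV92,Lic93}. Let $e_n$ be the Chebyshev basis of the skein module of the annulus, and put
\[
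\mu_r=\frac{\sin(2\pi/r)}{\sqrt r},\qquad \Omega_r=\mu_r\sum_{n=0}^{r-2}(-1)^n\frac{\{n+1\}}{\{1\}}e_n,\qquad \epsilon_r=e^{\left(\frac3r+\frac{r+1}{4}\right)\pi i}.
\]
The bracket of $\Omega_r$ on the $1$-framed unknot is $\epsilon_r^{-1}$. If $M$ is given by surgery along a framed link $\mathcal{L}$ whose linking matrix has signature $\operatorname{sgn}\mathcal{L}$, then
\[
RT_r(M)=2\mu_r\,\epsilon_r^{\operatorname{sgn}\mathcal{L}}\,\langle\Omega_r,\dots,\Omega_r\rangle_{\mathcal{L}}.
\]
In terms of the normalized colored Jones polynomials $J_m$ of $\mathcal{K}_p$, this reads
\begin{equation}\label{eq-RT}
RT_r(M_{p,q})=\frac{\epsilon_r}{h}\sum_{m=1}^{r-1}(-1)^{q(m-1)}t^{q(m^2-1)/4}\sin^2\Big(\frac{\pi m}{h}\Big)J_m .
\end{equation}
By Masbaum \cite[Theorem 5.1]{Mas03}, for generic $t$,
\begin{equation}\label{eq-Masbaum}
J_m=\sum_{k=0}^{m-1}\frac{\{m+k\}!}{\{m\}\{m-k-1\}!}\sum_{l=0}^k(-1)^lt^{\frac{k(k+3)}{4}+pl(l+1)}\frac{\{2l+1\}\{k\}!}{\{k-l\}!\{k+l+1\}!}.
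\end{equation}
The inner sum is Habiro's cyclotomic coefficient, which is a Laurent polynomial in $t$ \cite{Ha08,Mas03}. At our root of unity we may therefore restrict to $k<\min(m,r-m)$, and then no denominator vanishes.

\begin{remark}\label{rem-normalization}
Our normalization is the usual one, $RT_r(S^1\times S^2)=1$, which is also that of \cite{CZ26a}. With it, the formula of \cite{CZ24} holds as printed. Section 2.1 of \cite{CZ24} has the outer factor $\mu_r$ in place of $2\mu_r$, and with that convention the right side of Theorem \ref{thm-main} must be halved. The discrepancy arises in the last display of \cite[Section 4]{CZ24}, where $1/r$ becomes $1/(N+\frac12)$.
\end{remark}

\subsection{Dilogarithm and Lobachevsky functions}
On the strip $0<\Re\theta<1$ put
\begin{equation}\label{eq-Lambda}
\Lambda(\theta)=\frac{1}{2\pi i}\Li(e^{2\pi i\theta})+\frac{\pi i}{2}\Big(\theta^2-\theta+\frac16\Big).
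\end{equation}
This function is real on $(0,1)$ and satisfies $\Lambda(1-\theta)=-\Lambda(\theta)$. With principal logarithms,
\begin{equation}\label{eq-Lambda'}
\Lambda'(\theta)=-\log(2\sin\pi\theta)=\pi i\big(\theta-\tfrac12\big)-\log(1-e^{2\pi i\theta}).
\end{equation}
The real part of $\Lambda$ is the restriction of the following continuous function on $\mathbb{C}$:
\begin{equation}\label{eq-lambda}
\lambda(\xi+i\eta)=\pi\Big(\frac12-\xi\Big)|\eta|+\frac{1}{2\pi}\sum_{n\geq1}\frac{e^{-2\pi n|\eta|}\sin2\pi n\xi}{n^2}.
\end{equation}
Away from the integers we have
\begin{equation}\label{eq-lambda''}
\partial_\xi\lambda=-\log|2\sin\pi(\xi+i\eta)|,\qquad
\partial_\xi^2\lambda=-\frac{\pi\sin2\pi\xi}{\cosh2\pi\eta-\cos2\pi\xi}.
\end{equation}
On $\mathbb{R}$, $\lambda$ is the Lobachevsky function. It is odd, has period $1$, is concave on $[0,\frac12]$ and is largest at $\frac16$. Recall that $2\pi\lambda(\frac16)=1.0149\ldots$ and $2\pi\lambda(\frac14)=0.9159\ldots$.

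\begin{lemma}\label{lem-monotone}
If $0\leq\Re u\leq\frac12$, then the function $\lambda(u+x)+\lambda(u-x)$ of $x\in\mathbb{R}$ is even, has period $1$, and is nonincreasing on $[0,\frac12]$.
\end{lemma}
\begin{proof}
Periodicity follows from \eqref{eq-lambda}. Monotonicity follows from \eqref{eq-lambda''} and the identity
$|\sin\pi(u+x)|^2-|\sin\pi(u-x)|^2=\sin(2\pi\Re u)\sin2\pi x$.
\end{proof}

\subsection{Quantum dilogarithm functions}
We use the symmetric form of the quantum dilogarithm, that is, the double sine function $S$. For $-\frac1r<\Re\theta<1+\frac1r$ it is defined by
\[
\log S(\theta)=\int_0^\infty\Big(\frac{\sinh((2\theta-1)u)}{\sinh u\,\sinh(u/h)}-\frac{(2\theta-1)h}{u}\Big)\frac{du}{2u}.
\]
Recall the classical integral
\begin{equation}\label{eq-classical}
\int_0^\infty\Big(\frac{\cosh((2\theta-1)u)}{\sinh u}-\frac1u\Big)\frac{du}{u}=-\log(2\sin\pi\theta)\qquad(0<\Re\theta<1).
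\end{equation}
Clearly $S(\theta)S(1-\theta)=1$. Taking differences under the integral sign and using \eqref{eq-classical} gives
\begin{equation}\label{eq-shift}
S\big(\theta-\tfrac1r\big)=2\sin(\pi\theta)\,S\big(\theta+\tfrac1r\big),\qquad S(\theta)=2\cos(\pi h\theta)\,S(\theta+1).
\end{equation}
These relations continue $S$ meromorphically to $\mathbb{C}$. By the first one, $S$ is holomorphic for $\Re\theta<1+\frac1r$ and vanishes at $-\frac1r,-\frac3r,-\frac5r,\dots$.

\begin{lemma}\label{lem-S}
\leavevmode
\begin{enumerate}
\item For $0\leq n<r$ we have $\{n\}!=i^n\sqrt h\,/\,S\big(\frac{2n+1}{r}\big)$.
\item On compact subsets of $-1\leq\Re\theta\leq1$ we have $S(\theta)=O(e^{h\lambda(\theta)})$ uniformly.
\item On compact subsets of $0<\Re\theta<1$, the function $\log S-h\Lambda$ has a uniform asymptotic expansion in positive powers of $1/h$ with holomorphic coefficients.
\end{enumerate}
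\end{lemma}
\begin{proof}
By \eqref{eq-shift}, $\sin(\pi\theta)S(\theta+\frac1r)=\sin(\pi h\theta)S(\theta+1-\frac1r)$. Letting $\theta\to0$ gives $S(\frac1r)=h/S(\frac1r)$. Hence $S(\frac1r)=\sqrt h$, and (1) follows by induction on $n$.

Integrating \eqref{eq-classical} from $\frac12$ to $\theta$, we get
\[
\log S(\theta)-h\Lambda(\theta)=\int_0^\infty\frac{\sinh((2\theta-1)u)}{\sinh u}\Big(\frac{1}{\sinh(u/h)}-\frac hu\Big)\frac{du}{2u}.
\]
The first quotient has modulus at most $|2\theta-1|$, because $|\cosh((2\theta-1)u)|\leq\cosh u$. By \eqref{eq-classical} at $\theta=\frac12$, the integral thus has modulus at most $|\theta-\frac12|\log2$. By continuity this proves (2) for $0\leq\Re\theta\leq1$. For $-1\leq\Re\theta\leq0$, use the second relation in \eqref{eq-shift} and $\lambda(\theta)=\lambda(\theta+1)+\pi|\Im\theta|$.

For (3), replace $1/\sinh X-1/X$, where $X=u/h$, by its Taylor polynomial of degree $2n-1$. The error is $O(X^{2n+1})$ for all $X>0$, and the first quotient decays exponentially in $u$.
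\end{proof}

\subsection{Saddle point method}
Only the local statement is needed. It follows from \cite[Theorem 7.7.5]{Ho90}, applied to each coefficient of the amplitude.

\begin{proposition}\label{prop-saddle}
Let $V$ be holomorphic near a critical point $P_0\in\mathbb{C}^3$ at which $\Re\Hess V$ is negative definite. Let $U$ be a sufficiently small ball about $P_0$ in $P_0+\mathbb{R}^3$. Suppose that $g\sim\sum_{n\geq0}g_nh^{-n}$ uniformly on $U$, with $g_n$ holomorphic. Then there are constants $c_n$ such that
\[
\int_Ug\,e^{hV}\sim\Big(\frac{2\pi}{h}\Big)^{3/2}\frac{e^{hV(P_0)}}{\sqrt{\det(-\Hess V(P_0))}}\Big(g_0(P_0)+\sum_{n\geq1}c_nh^{-n}\Big),
\]
where the square root is chosen as in \eqref{eq-sqrtH}.
\end{proposition}

\section{Computations of the potential function}\label{sec-potential}

In \eqref{eq-RT} and \eqref{eq-Masbaum} we introduce the variables
\[
x=1-\frac mh,\qquad y=\frac{2l+1}{r}-\frac12,\qquad s=\frac{N-k}{h}.
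\]
They run through the lattices
\begin{equation}\label{eq-lattice}
hx\in\tfrac12+\mathbb{Z},\qquad hy\in\tfrac{1-h}{2}+\mathbb{Z},\qquad hs\in\mathbb{Z}.
\end{equation}
From now on $\sum_x$, $\sum_y$ and $\sum_s$ denote sums over these lattices, restricted to $|x|<\frac12$, $|y|<\frac12$ and $0<s<\frac12$. Write $s'=\frac12-s+\frac1r$ and put
\begin{align*}
A(s,x)&=\sin(\pi x)\,e^{\pi ihqx^2/2}\,S(s+x)S(s-x),\\
B(s,y)&=\sin(2\pi y)\,e^{2\pi ihpy^2}\,S(s'+y)S(s'-y),\\
C(s)&=e^{-\pi is}\,e^{\pi ih(s^2+s+3q-p-6)/2}\,S(s).
\end{align*}
Note that $A$ is odd in $x$ and $B$ is odd in $y$.

\begin{proposition}\label{prop-sum}
With $\gamma_r=(-1)^{p+1}e^{-\pi i/4}\,t^{-(4p+4q+5)/16}\,\epsilon_r$, we have
\[
RT_r(M_{p,q})=\gamma_rh^{-3/2}\sum_x\sum_y\sum_s\sin(\pi hx)\sin(2\pi hy)\,A(s,x)B(s,y)C(s)+O(e^{0.46h}).
\]
\end{proposition}
\begin{proof}
Let $0\leq l\leq k<\min(m,r-m)$. The numbers $h(s+x-1)=N-k-m$ and $h(s'+y)=k+l+1-N$ are integers. So Lemma \ref{lem-S}(1), the reflection formula and the second relation in \eqref{eq-shift} give
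\begin{align*}
&\frac{\{k\}!\,\{m+k\}!}{\{m-k-1\}!\{k-l\}!\{k+l+1\}!}=\frac{i^k}{\sqrt h}\,\frac{S(s-x)S(s'-y)S(s'+y+1)}{S(1-s)S(2-s-x)}\\
&\qquad=\frac{i^k(-1)^{l+m+1}}{\sqrt h}\,S(s)S(s+x)S(s-x)S(s'+y)S(s'-y).
\end{align*}
For the other factors, substitution and \eqref{eq-lattice} give
\begin{align*}
\sin^2(\pi m/h)\,\{2l+1\}/\{m\}&=-\sin(\pi x)\sin(2\pi y),\\
(-1)^m&=\sin(\pi hx)\sin(2\pi hy),\\
(-1)^{q(m-1)}t^{q(m^2-1)/4}&=t^{-q/4}e^{\pi ihq(x^2+3)/2},\\
t^{pl(l+1)}&=(-1)^pt^{-p/4}e^{\pi ihp(2y^2-1/2)},\\
i^kt^{k(k+3)/4}&=-e^{-\pi i/4}t^{-5/16}e^{-\pi is}e^{\pi ih(s^2+s-6)/2}.
\end{align*}
Hence every term of $RT_r(M_{p,q})$ has exactly the stated form. It remains to compare the ranges of summation.

The conditions on the indices are $0\leq l\leq k$ and $|x|<s$. So every term with $s<\frac12$ occurs in the stated sum. At the other points of that sum we have $|x|>s$ or $l>k$. Then $s-|x|$ or $s'-y$ is a zero of $S$, and the summand vanishes.

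The remaining terms have $s=\frac12+u$ with $0<u<\frac12$. Here $|S(s\pm x)|=\frac12|S(s\pm x-1)|$ by \eqref{eq-shift}, so Lemma \ref{lem-S}(2) bounds all five factors. Lemma \ref{lem-monotone}, applied at $x+\frac12$ and at $y+\frac12$, bounds the resulting exponent:
\begin{align*}
&\lambda(s)+\big(\lambda(s+x)+\lambda(s-x)\big)+\big(\lambda(-u+y)+\lambda(-u-y)\big)\\
&\qquad\leq-\lambda(\tfrac12-u)+2\lambda(u)+2\lambda(\tfrac12-u)\leq\lambda(\tfrac16)+2\lambda(\tfrac14)<0.454.
\end{align*}
The second inequality uses $\lambda(u)+\lambda(\frac12-u)\leq2\lambda(\frac14)$. There are $O(h^3)$ such terms.
\end{proof}

We now allow the variables to be complex, and write
\[
x=\xi+i\eta,\quad y=\xi'+i\eta',\quad s=\sigma+i\tau,\qquad \alpha=2\pi x,\quad\beta=2\pi y,\quad w=e^{2\pi is}.
\]
Let $(u_1,\dots,u_5)=(s,\ s+x,\ s-x,\ \frac12-s+y,\ \frac12-s-y)$. The dilogarithms in $\hat V(x,1-s,y+\frac12)$ are those of \eqref{eq-Lambda} at $1-u_1$, $1-u_2$, $1-u_3$, $u_4$ and $u_5$. So, when all $\Re u_j\in(0,1)$,
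\begin{equation}\label{eq-V}
\begin{aligned}
V(x,y,s)&:=\hat V\big(x,1-s,y+\tfrac12\big)\\
&=\pi i\Big(\frac q2x^2-x+2py^2-2y+\frac{s^2+s+3q-p-6}{2}\Big)+\sum_{j=1}^5\Lambda(u_j).
\end{aligned}
\end{equation}
By \eqref{eq-lambda''},
\begin{equation}\label{eq-definite}
\Re\Hess V\ \text{is negative definite wherever all}\ \Re u_j\in(0,\tfrac12).
\end{equation}
The real part of $V$ extends to the continuous function $v=a(s,x)+b(s,y)+c(s)$ on $\mathbb{C}^3$, where
\begin{align*}
a(s,x)&=-\pi\eta(q\xi-1)+\lambda(u_2)+\lambda(u_3),\\
b(s,y)&=-2\pi\eta'(2p\xi'-1)+\lambda(u_4)+\lambda(u_5),\\
c(s)&=-\pi\tau(\sigma+\tfrac12)+\lambda(u_1).
\end{align*}
Suppose that $|\xi|,|\xi'|\leq\frac12$, that $\frac1r\leq\sigma\leq\frac12$, and that the imaginary parts are bounded. Then every argument of $S$ in $A$, $B$, $C$ has real part in $[-1,1]$. So these functions are holomorphic there, and Lemma \ref{lem-S}(2) gives
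\begin{equation}\label{eq-bounds}
Ae^{-\pi ihx}\lesssim e^{ha},\qquad Be^{-2\pi ihy}\lesssim e^{hb},\qquad C\lesssim e^{hc}.
\end{equation}
For $\tau\geq\max(|\eta|,|\eta'|)$, formula \eqref{eq-lambda} gives
\begin{equation}\label{eq-v}
\begin{aligned}
v&=\pi(1-2\sigma)\tau-\pi\eta\big((q+2)\xi-1\big)-2\pi\eta'\big((2p-1)\xi'-1\big)\\
&\quad+\frac{1}{2\pi}\Im\Big(\Li(w)+\sum_\pm\Li(we^{\pm i\alpha})-\sum_\pm\Li(-we^{\pm i\beta})\Big).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop-critical}
The function $\hat V$ has exactly one critical point with real part in $D_0$. At the corresponding critical point $P_0$ of $V$ we have
\[
|\alpha|,|\beta|\leq0.59,\qquad -0.3<\Im\alpha,\ \Im\beta<0,\qquad 0.4<|w|<0.51,\qquad 0.99<2\pi\sigma<1.22.
\]
\end{proposition}

The proof is given in Section \ref{sec-appendices}. Let $(\eta_0,\eta_0',\tau_0)$ be the imaginary part of $P_0$. All our integrals will be moved to the flat box
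\[
\BB=\big\{(\xi+i\eta_0,\ \xi'+i\eta_0',\ \sigma+i\tau_0):\ |\xi|\leq\tfrac19,\ |\xi'|\leq\tfrac19,\ 0\leq\sigma\leq\tfrac12\big\}.
\]
Since $0.59<\frac{2\pi}{9}$, the point $P_0$ is interior to $\BB$. On $\BB$ the numbers $we^{\pm i\alpha}$ and $we^{\pm i\beta}$ have modulus less than $0.51e^{0.3}<0.7$. In particular \eqref{eq-v} holds on $\BB$, and no $u_j$ is real there.

\section{Residue summation formula}\label{sec-residue}

We begin with the sum over $s$.

\begin{lemma}\label{lem-ssum}
Uniformly for real $x,y\in[-\frac12,\frac12]$,
\[
\sum_sABC=h\int_{\frac1r+i\tau_0}^{\frac12+i\tau_0}\frac{ABC}{1-e^{2\pi ihs}}\,ds+O(e^{0.459h}).
\]
\end{lemma}
\begin{proof}
The sum is the integral of $hABC/(e^{2\pi ihs}-1)$ around the rectangle $\frac1r\leq\sigma\leq\frac12$, $-1\leq\tau\leq\tau_0$. The top side gives the stated integral.

The number $e^{2\pi ihs}$ is negative on the left side, purely imaginary on the right side, and exponentially large on the bottom. So on these three sides $|e^{2\pi ihs}-1|\geq\frac12\max(1,e^{-2\pi h\tau})$. For real $x$ and $y$, \eqref{eq-lambda} gives $v=\pi(1-2\sigma)\tau+Q$ if $\tau\geq0$ and $v=-2\pi\tau+Q$ if $\tau\leq0$, where
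\[
Q=\frac{1}{2\pi}\sum_{n\geq1}\frac{e^{-2\pi n|\tau|}\sin2\pi n\sigma}{n^2}\big(1+2\cos n\alpha-2(-1)^n\cos n\beta\big).
\]
By \eqref{eq-bounds}, the integrand on the three sides is therefore $\lesssim e^{h(\pi\max(\tau,0)+Q)}$. On the bottom, $|Q|<0.01$. On the vertical sides $Q=o(1)$, because $Q$ is continuous and vanishes for $\sigma=0$ and $\sigma=\frac12$. Finally, $\pi\tau_0<\frac12\log\frac52<0.459$ by Proposition \ref{prop-critical}.
\end{proof}

Let $\delta$ be the largest element of $\frac1h\mathbb{Z}$ not exceeding $\frac19$. Put $x_\pm=\pm\delta+i\eta_0$ and $y_\pm=\pm\delta+i\eta_0'$.

\begin{lemma}\label{lem-xysum}
Uniformly for $s=\sigma+i\tau_0$ with $\frac1r\leq\sigma\leq\frac12$,
\begin{align*}
\sum_x\sin(\pi hx)A-2ih\int_{x_-}^{x_+}\frac{Ae^{-\pi ihx}}{1+e^{-2\pi ihx}}\,dx&\lesssim e^{ha(s,x_+)},\\
\sum_y\sin(2\pi hy)B-2ih\int_{y_-}^{y_+}\frac{Be^{-2\pi ihy}}{1+e^{-4\pi ihy}}\,dy&\lesssim e^{hb(s,y_+)}.
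\end{align*}
\end{lemma}
\begin{proof}
The $x$-lattice is the zero set of $\cos\pi hx$. At a lattice point, $A/\cos\pi hx$ has residue $-\sin(\pi hx)A/(\pi h)$. We integrate around the rectangle with vertices $\pm x_+,\pm x_-$. Since $A$ is odd, its upper and lower halves contribute equally. Hence
\[
\sum_{|x|<\delta}\sin(\pi hx)A=ih\int_\Gamma\frac{A\,dx}{\cos\pi hx}=2ih\int_\Gamma\frac{Ae^{-\pi ihx}}{1+e^{-2\pi ihx}}\,dx,
\]
where $\Gamma$ is the polygonal path through $-\delta,x_-,x_+,\delta$.

The zero set of $\cos2\pi hy$ is the disjoint union of the $y$-lattice and its negative. As $\sin(2\pi hy)B$ is even, its sum over the $y$-lattice is half its sum over this zero set. So the same computation, with $2h$ in place of $h$, gives
\[
\sum_{|y|<\delta}\sin(2\pi hy)B=2ih\int_{\Gamma'}\frac{Be^{-2\pi ihy}}{1+e^{-4\pi ihy}}\,dy,
\]
where $\Gamma'$ is the polygonal path through $-\delta,y_-,y_+,\delta$.

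On the vertical sides both denominators are at least $1$, since $h\delta\in\mathbb{Z}$. By \eqref{eq-bounds}, it remains to show that $a\leq a(s,x_+)$ on the vertical sides of $\Gamma$ and for real $x$ with $\delta\leq|x|\leq\frac12$, and likewise for $b$. By \eqref{eq-v},
\begin{align*}
\partial_\eta a&=-\pi\big((q+2)\xi-1\big)+\arg(1-we^{i\alpha})-\arg(1-we^{-i\alpha}),\\
\partial_{\eta'}b&=-2\pi\big((2p-1)\xi'-1\big)-\arg(1+we^{i\beta})+\arg(1+we^{-i\beta}).
\end{align*}
On the vertical sides, the two arguments in each line contribute at most
\[
\arcsin0.7+\arcsin0.51<1.32
\]
in absolute value. The first term exceeds $\pi$ on the left side. At real part $\frac19$ it is at most $-\frac{4\pi}{9}<-1.39$, because $q\geq12$ and $p\geq6$. So for large $h$ both derivatives are positive on the left side and negative on the right side. For $\eta_0\leq\eta\leq0$ this gives
\[
a(s,-\delta+i\eta)\leq a(s,-\delta)=a(s,\delta)\leq a(s,\delta+i\eta)\leq a(s,x_+).
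\]
For real $x$ with $\delta\leq|x|\leq\frac12$, Lemma \ref{lem-monotone} gives $a(s,x)\leq a(s,\delta)$. The same inequalities hold for $b$, with Lemma \ref{lem-monotone} applied to $u=\frac12-s$.
\end{proof}

\begin{proposition}\label{prop-integral}
Let $\BB_h$ be the part of $\BB$ where $|\xi|,|\xi'|\leq\delta$ and $\sigma\geq\frac1r$. Then
\[
RT_r(M_{p,q})=-4\gamma_rh^{3/2}\int_{\BB_h}\frac{ABC\,e^{-\pi ih(x+2y)}\,dx\,dy\,ds}{(1+e^{-2\pi ihx})(1+e^{-4\pi ihy})(1-e^{2\pi ihs})}+R,
\]
where $R\lesssim e^{hv_*}$ and $v_*=\max(0.46,\ \max_{\partial\BB}v)$.
\end{proposition}
\begin{proof}
Insert Lemma \ref{lem-ssum} into Proposition \ref{prop-sum}. Under the integral sign, the sum over $x$ and $y$ is the product of the two sums in Lemma \ref{lem-xysum}. Multiply out. By \eqref{eq-bounds}, each product containing an error term is $\lesssim e^{h\max v}$, the maximum being taken over the points of $\BB$ with $\xi=\delta$ or $\xi'=\delta$. Since $\delta\to\frac19$, this maximum is at most $\max_{\partial\BB}v+o(1)$.
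\end{proof}

\section{Asymptotic expansions}\label{sec-asymptotic}

\subsection{Preparations}
Along a horizontal line, $\lambda$ is concave on $[0,\frac12]$ and convex on the two adjacent intervals. Its tangent lines nevertheless stay above it for some distance beyond $[0,\frac12]$.

\begin{lemma}\label{lem-tangent}
Let $f(\xi)=\lambda(\xi+i\eta)$ with $\eta\neq0$, and let $0.4\leq2\pi\xi_0\leq\pi-0.4$. Then
\[
f(\xi)<f(\xi_0)+f'(\xi_0)(\xi-\xi_0)\qquad\text{for all }\xi\in\big[-\tfrac19,\ \tfrac12+\tfrac19\big]\setminus\{\xi_0\}.
\]
\end{lemma}
\begin{proof}
Put $\psi=2\pi\xi$ and $\psi_0=2\pi\xi_0$. By \eqref{eq-lambda''}, the right side minus the left side is a positive multiple of the function $G$ defined by
\[
G(\psi_0)=G'(\psi_0)=0,\qquad G''(\psi)=\chi(\psi)=\frac{\sin\psi}{\nu-\cos\psi},\qquad \nu=\cosh2\pi\eta>1.
\]
On $[0,\pi]$, $G$ is strictly convex, hence positive except at $\psi_0$. It is concave on $[-0.7,0]$ and on $[\pi,\pi+0.7]$. As $\frac{2\pi}{9}<0.7$, it suffices to show that $G(-0.7)>0$ and $G(\pi+0.7)>0$. The reflection $\psi\mapsto\pi-\psi$ changes only the sign of the cosine. So it suffices to prove $G(-0.7)>0$ for both functions $\chi=\sin\psi/(\nu\mp\cos\psi)$.

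On $(0,0.7]$ the quotient $\chi(\psi)/\psi^2$ decreases, since $\sin\psi/\psi$ decreases and $\psi(\nu\mp\cos\psi)$ increases. Using Taylor's formula and the oddness of $\chi$, we obtain
\begin{align*}
G(-0.7)=\int_{-0.7}^{\psi_0}(\psi+0.7)\chi\,d\psi&\geq\int_0^{0.4}2\psi\chi\,d\psi-\int_{0.4}^{0.7}(0.7-\psi)\chi\,d\psi\\
&\geq\frac{\chi(0.4)}{0.4^2}\Big(\int_0^{0.4}2\psi^3\,d\psi-\int_{0.4}^{0.7}(0.7-\psi)\psi^2\,d\psi\Big).
\end{align*}
The last bracket equals $0.0128-0.011475>0$.
\end{proof}

\begin{proposition}\label{prop-max}
We have $v<v(P_0)=\Re\zeta(p,q)$ on $\BB\setminus\{P_0\}$.
\end{proposition}
\begin{proof}
On $\BB$ the imaginary parts of the $u_j$ are nonzero constants, and $v$ is an affine function plus $\sum_j\lambda(u_j)$. The real parts of the $u_j$ lie in $[-\frac19,\frac12+\frac19]$. At $P_0$ they satisfy $0.4<2\pi\Re u_j<\pi-0.4$, by Proposition \ref{prop-critical}. Summing Lemma \ref{lem-tangent} over $j$ shows that, away from $P_0$, the graph of $v$ lies strictly below its tangent hyperplane at $P_0$. This hyperplane is horizontal because $P_0$ is a critical point.
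\end{proof}

\subsection{Estimation of the critical value}

\begin{lemma}\label{lem-value}
We have $\Re\zeta(p,q)>0.46$.
\end{lemma}
\begin{proof}
For $0<\rho<1$ and $0\leq\psi\leq\pi$, bounding an angle below by its sine gives
\begin{equation}\label{eq-Lilower}
\Im\Li(\rho e^{i\psi})=-\int_0^\rho\arg(1-ue^{i\psi})\frac{du}{u}\geq\int_0^\rho\frac{\sin\psi}{1+u}\,du=\sin\psi\,\log(1+\rho).
\end{equation}
Now let $\rho=e^{-2\pi\tau_0}<0.51$. We evaluate \eqref{eq-v} at the point of $\BB$ with
\[
\xi=\frac{1}{q+2},\qquad\xi'=\frac{1}{2p-1},\qquad\sigma=\frac14.
\]
The second and third terms vanish. Write $-\Im\Li(z)=\Im\Li(\bar z)$ in the last sum, and apply \eqref{eq-Lilower} to all five dilogarithms. The factor $\sin\psi$ is $1$ for $\Li(w)$. It is at least $\cos\frac\pi7>0.9$ for the first pair, and at least $\cos\frac{2\pi}{11}>0.84$ for the second. In each pair the moduli $\rho_\pm$ have product $\rho^2$, so $(1+\rho_+)(1+\rho_-)\geq(1+\rho)^2$. By Proposition \ref{prop-max},
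\[
2\pi\Re\zeta(p,q)\geq\frac\pi2\log\frac1\rho+4.48\log(1+\rho).
\]
The right side decreases on $(0,0.51]$, and its value at $0.51$ exceeds $2.9>2\pi\cdot0.46$.
\end{proof}

\subsection{Final proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We start from Proposition \ref{prop-integral}. By Proposition \ref{prop-max} and Lemma \ref{lem-value}, $v_*<\Re\zeta(p,q)$. The three factors in the denominator are exponentially close to $1$, since $\eta_0,\eta_0'<0<\tau_0$. By \eqref{eq-bounds} and Proposition \ref{prop-max}, we may replace $\BB_h$ by a small fixed ball $U\subset\BB$ about $P_0$. Thus, for some $\varepsilon>0$,
\[
RT_r(M_{p,q})=-4\gamma_rh^{3/2}\int_UABC\,e^{-\pi ih(x+2y)}\,dx\,dy\,ds+O\big(e^{h(\Re\zeta(p,q)-\varepsilon)}\big).
\]
On $U$ all $\Re u_j$ lie in $(0,\frac12)$, so \eqref{eq-definite} and Lemma \ref{lem-S}(3) apply. By \eqref{eq-V}, the integrand is $g\,e^{hV}$ with $g\sim\sum_ng_nh^{-n}$. The shift by $\frac1r$ in $s'$ contributes to the leading coefficient:
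\[
g_0=e^{-\pi is}\sin(\pi x)\sin(2\pi y)\,e^{\frac12\Lambda'(u_4)+\frac12\Lambda'(u_5)}=\frac{z_2\sin(\pi x)\sin(2\pi y)}{\sqrt{1-z_2z_3}\,\sqrt{1-z_2/z_3}}.
\]
Here we used \eqref{eq-Lambda'}, $z_2=e^{-2\pi is}$ and $z_3=-e^{2\pi iy}$. As $\sqrt{z_1}=e^{\pi ix}$, we get $g_0(P_0)=\frac14\omega(p,q)\sqrt H$. This is nonzero, because $x$ and $y$ are not real at $P_0$.

The Hessians of $V$ and $\hat V$ have the same eigenvalues. So Proposition \ref{prop-saddle} and \eqref{eq-sqrtH} give, for some constants $c_n'$,
\[
RT_r(M_{p,q})\sim-e^{-\pi i/4}\gamma_r\,\omega(p,q)\,e^{h\zeta(p,q)}\Big(1+\sum_{n\geq1}c_n'h^{-n}\Big).
\]
Now $-e^{-\pi i/4}\gamma_r=(-1)^{p+1}i\,\epsilon_r\,t^{-(4p+4q+5)/16}$, and the power of $t$ is a power series in $4\pi i/r=2\pi i/h$ with constant term $1$. This is the required expansion.

Finally, the sequence $RT_r(M_{p,q})/\epsilon_r$ determines $e^{\zeta(p,q)}$, as the limit of the ratios of consecutive terms. It then determines the leading term, and each $\kappa_n(p,q)$ in turn. So the $\kappa_n(p,q)$ depend only on $M_{p,q}$.
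\end{proof}

\section{Appendices}\label{sec-appendices}

Here we prove Proposition \ref{prop-critical}. Only existence is used in the asymptotic analysis. Uniqueness identifies $P_0$ with the point named in \cite{CZ24}.

\subsection{Existence of the critical point}
By \eqref{eq-V}, \eqref{eq-Lambda'} and $\Lambda'(1-\theta)=\Lambda'(\theta)$,
\begin{align*}
V_x&=i\big((\tfrac q2+1)\alpha-\pi\big)-\log(1-we^{i\alpha})+\log(1-we^{-i\alpha}),\\
V_y&=i\big((2p-1)\beta-2\pi\big)+\log(1+we^{i\beta})-\log(1+we^{-i\beta}),\\
V_s&=\pi i(2s-1)-\log(1-w)-\sum_\pm\log(1-we^{\pm i\alpha})+\sum_\pm\log(1+we^{\pm i\beta}).
\end{align*}
In terms of $z=1/w$, the equation $e^{V_s}=1$ is equivalent to
\begin{equation}\label{eq-quadratic}
(z-\cos\alpha)^2=-\Delta,\qquad\Delta=4-2(1-\cos\beta)-(1-\cos\alpha)^2.
\end{equation}

Let $\alpha$ and $\beta$ range over the closed discs $K_1$ and $K_2$ whose diameters are the segments $[0,0.53]$ and $[0,0.59]$. Then
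\[
|1-\cos\alpha|\leq\cosh0.53-1<0.15,\qquad|1-\cos\beta|\leq\cosh0.59-1<0.18.
\]
Hence $|\Delta-4|<0.39$ and $|\sqrt\Delta-2|<2-\sqrt{3.61}=0.1$. So the root $z=\cos\alpha-i\sqrt\Delta$ of \eqref{eq-quadratic} is within $\frac14$ of $1-2i$, and $w=1/z$ satisfies
\[
0.4<|w|<0.51,\qquad0.99<\arg w<1.22.
\]
Put $s=\frac{1}{2\pi i}\log w$, so that all $\Re u_j\in(0,\frac12)$. Then $V_s$ is a continuous function on $K_1\times K_2$ with values in $2\pi i\mathbb{Z}$. At $\alpha=\beta=0$ its imaginary part is $\arctan2-\pi+3\arctan\frac12+2\arctan\frac13=0$. Therefore $V_s=0$ throughout.

For $-1\leq\nu\leq1$, each of the numbers $u=we^{i\nu\alpha}$ and $u=we^{i\nu\beta}$ satisfies $|u|<0.7$ and $0<\arg u<\frac{2\pi}{3}$. Writing the differences of logarithms as integrals, we get $V_x=i(\alpha E_1-\pi)$ and $V_y=i(\beta E_2-2\pi)$, where
\[
E_1=\frac q2+1+\int_{-1}^1\frac{we^{i\nu\alpha}}{1-we^{i\nu\alpha}}\,d\nu,\qquad
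E_2=2p-1+\int_{-1}^1\frac{we^{i\nu\beta}}{1+we^{i\nu\beta}}\,d\nu.
\]
For $u$ as above,
\[
\Im\frac{u}{1\mp u}>0,\qquad\Re\frac{u}{1-u}>-\frac12,\qquad\Re\frac{u}{1+u}\geq1-\frac{1}{|1+u|}\geq1-\frac{2}{\sqrt3}>-\frac16.
\]
Thus $\Re E_1>6$, $\Re E_2>\frac{32}{3}$ and $\Im E_1,\Im E_2>0$. For $L>0$, inversion maps the half-plane $\Re E\geq L$ into the disc with diameter $[0,1/L]$. Since $\frac\pi6<0.53$ and $\frac{3\pi}{16}<0.59$, the continuous map
\[
(\alpha,\beta)\mapsto(\pi/E_1,\ 2\pi/E_2)
\]
sends $K_1\times K_2$ into itself. By Brouwer's theorem it has a fixed point, and this gives a critical point $P_0$ of $V$. There $\Im\alpha$ and $\Im\beta$ are negative, because $\Im E_1,\Im E_2>0$. The other bounds in Proposition \ref{prop-critical} hold on all of $K_1\times K_2$. They give $|\xi|,|\xi'|<0.1$ and $0.15<\sigma<0.2$, so $(\xi,1-\sigma,\xi'+\frac12)\in D_0$.

\subsection{Uniqueness of the critical point}
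The convex set where all $\Re u_j\in(0,\frac12)$ contains no critical point $P\neq P_0$. Otherwise, with $X=P-P_0$, \eqref{eq-definite} would give
\[
0=\Re\big(\bar X^T(\nabla V(P)-\nabla V(P_0))\big)=\int_0^1\bar X^T\big(\Re\Hess V(P_0+\nu X)\big)X\,d\nu<0.
\]
Now take any critical point coming from $D_0$. It satisfies $|\xi|<\sigma$, $|\xi'|\leq0.48-\sigma$ and $\sigma\geq0.091>\frac1{11}$. To place it in the convex set above, we must show that $|\xi'|<\sigma$ and $|\xi|<\frac12-\sigma$. For $0<\Re\theta<1$ we have
\[
|\arg\sin\pi\theta|\leq\pi\big|\tfrac12-\Re\theta\big|,\qquad\sin(\pi\Re\theta)\leq\frac{|\sin\pi\theta|}{\cosh(\pi\Im\theta)}\leq1.
\]
By \eqref{eq-V} and the first inequality, $\Im V_x=\Im V_y=0$ implies
\[
|q\xi-1|\leq2\max\big(\tfrac12-\sigma,|\xi|\big),\qquad|2p\xi'-1|\leq\max(\sigma,|\xi'|).
\]
If $|\xi'|\geq\sigma$, then $\sigma\leq|\xi'|\leq\frac1{11}$, a contradiction.

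If $|\xi|\geq\frac12-\sigma$, then $|\xi|\leq0.1$, hence $0.4\leq\sigma\leq0.48$ and $|\xi'|\leq0.08$. By the bounds on $|\sin\pi\theta|$, the equations $\Re V_x=\Re V_y=0$ then imply
\[
\pi(q-2)|\eta|\leq-\log\sin(0.3\pi)<0.22,\qquad\pi(4p-2)|\eta'|\leq-\log\sin(0.02\pi)<2.8.
\]
So $|\alpha|,|\beta|<0.7$, and $|1-\cos\alpha|,|1-\cos\beta|<0.26$. The roots of \eqref{eq-quadratic} are then within $\frac12$ of $1\pm2i$. But $z=e^{-2\pi is}$ has negative real part, again a contradiction. This completes the proof of Proposition \ref{prop-critical}. \qed

\end{document}
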